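\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\O{{\mathcal O}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\bR{{\mathbf R}}
\def\bC{{\mathbf C}}
\def\bN{{\mathbf N}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[KMS states and arbitrary branching]{KMS states on C${}^*$-algebras
of self-similar sets with arbitrary branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study KMS states for the gauge action on the Kajiwara--Watatani algebra
of a finite system of contractions, with no assumption on the overlaps.
For every such system we determine the set of inverse temperatures. It is
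$[\beta_c,\infty)$ if the system has a singular point and $\{\beta_c\}$
otherwise, where $\beta_c$ is the growth rate of the least number of paths
from a point. For real analytic contractions of $\bR^d$ with invertible
derivatives we classify all KMS states: there is exactly one at $\beta_c$,
and above $\beta_c$ the extreme ones correspond to the singular points.
The same holds for all injective systems with finitely many branched values.
This classification fails for $C^\infty$ contractions of the unit interval.
There every bounded Suslin subset of $[\log 3,\infty)$ is the set of inverse
temperatures of the KMS states of infinite type of some system.
\end{abstract}

\section{Introduction}

A system $\gamma=(\gamma_1,\dots,\gamma_N)$ of contractions on a
self-similar set $K$ may be regarded as a multivalued map. Kajiwara and
Watatani \cite{KW2} attached to it a Cuntz--Pimsner algebra $\O_\gamma$,
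whose KMS states for the gauge action detect the points where two of the
maps agree. The known classifications of these states follow one pattern.
There is no KMS state below a critical inverse temperature, there is exactly
one at the critical value, and above it the extreme states correspond to the
branched points. We call this the \emph{standard phase transition}. In this
paper we ask how much of it survives when the maps may agree on arbitrary
sets.

The first result of this kind is that of Olsen and Pedersen \cite{OP} for
the Cuntz algebra. Laca and Neshveyev \cite{LN} described KMS states on
Pimsner algebras by traces on the coefficient algebra, and divided them into
states of finite and of infinite type. Kajiwara and Watatani \cite{KW}
obtained the standard phase transition, with critical value $\log N$, for
systems on the unit interval with the open set condition and for a system on
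the Sierpinski gasket. Izumi, Kajiwara and Watatani
\cite[Theorem 6.6]{IKW} extended this under an escape condition, which
requires every orbit to contain a point whose own orbit misses the branched
values. De Castro \cite{dC} treated generalized gauge actions under the same
condition. Recently Mampusti, Mundey and Seaton \cite{MMS} proved the
standard phase transition for systems with a finite Markov partition. There
the critical value can be less than $\log N$, and they call the critical
measure the intrinsic Hutchinson measure.

We first determine the inverse temperatures for every system
(Theorem \ref{thm:general}). Let $p_n(y)$ be the number of distinct paths of
length $n$ from $y$, and put
\[
 \beta_c=\lim_{n\to\infty}\frac1n\log\min_{y\in K}p_n(y).
\]
If the set $S(\gamma)$ of singular points defined in Section 2 is not empty,
a $\beta$-KMS state exists exactly when $\beta\ge\beta_c$. If it is empty,
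one exists exactly when $\beta=\beta_c$.

Next we give a criterion for the standard phase transition
(Theorem \ref{thm:criterion}). It applies under the escape condition and to
finite Markov partitions. It also shows that for injective maps the finite
branch condition alone is enough (Corollary \ref{cor:finite}). Its main
application is that \emph{every real analytic system in $\bR^d$ with
invertible derivatives has the standard phase transition}
(Theorem \ref{thm:analytic}). No separation, conformality or finiteness is
assumed. This covers all self-affine sets, among them examples which satisfy
neither the escape condition nor a finite Markov condition.

It is then natural to expect the standard phase transition for all systems.
We show that this is false, even for increasing $C^\infty$ maps of $[0,1]$
(Theorem \ref{thm:universal}). For any system, the inverse temperatures of
the states of infinite type form a bounded Suslin set, that is, an analytic
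set in the sense of descriptive set theory. Conversely, \emph{every bounded
Suslin subset of $[\log 3,\infty)$ occurs}, and the extreme states over each
temperature can be prescribed as well. In particular an intrinsic Hutchinson
measure need not exist, and there can be uncountably many.

Several of our tools have precedents. For bimodules of finite rank the least
inverse temperature was studied through the inner spectral radius in
\cite{PWY} and through tracial entropies in \cite{Ka}. Here the rank may be
infinite, and the Perron--Frobenius operator is only semicontinuous. The
limit in Proposition \ref{prop:above} is of Patterson type, compare
\cite{DU}. Our sparse sets are a symbolic form of the mean porous sets of
\cite{KR}. The last construction uses renewal weights in the manner of
Hofbauer \cite{Ho}. It is related to Thomsen's graphs \cite{Th}, in which
countably many exits contribute prescribed intervals of inverse temperatures
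of KMS weights.

Section 2 contains the notation and the results that we quote. Section 3
treats arbitrary systems. In Section 4 we prove the criterion and apply it
to sparse coincidence sets. Section 5 deals with analytic systems and with
smooth systems on the unit interval.

\section{Self-similar sets and their bimodules}

Throughout, $(K,d)$ is a compact metric space with at least two points, and
$\gamma_1,\dots,\gamma_N$ are maps of $K$ with Lipschitz constants less than
$1$ such that $K=\bigcup_j\gamma_j(K)$. Injectivity is assumed only where
stated. Measures are finite positive Borel measures, and inverse
temperatures are positive.

For a word $u=u_1\cdots u_n$ in $\{1,\dots,N\}$ put $|u|=n$ and
$\gamma_u=\gamma_{u_1}\circ\cdots\circ\gamma_{u_n}$. We call $\gamma_u(K)$ a
cylinder of length $n$. The cylinders of length $n$ cover $K$, and their
diameters tend to $0$ uniformly. So every nonempty open set contains a
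cylinder, every orbit $O(y)=\{\gamma_u(y)\}_u$ is dense, and there are two
disjoint cylinders of equal length. For $a\in C(K)$, the largest oscillation
$\osc_n(a)$ of $a$ on a cylinder of length $n$ tends to $0$.

Put $\gamma(y)=\{\gamma_1(y),\dots,\gamma_N(y)\}$, and for $i\ne j$ put
$E_{ij}=\{y\in K\mid\gamma_i(y)=\gamma_j(y)\}$. We use the closed sets
\[
 C(\gamma)=\bigcup_{i\ne j}E_{ij},\qquad
 B(\gamma)=\bigcup_{i\ne j}\gamma_j(E_{ij}),\qquad
 S(\gamma)=\bigcup_{i\ne j}\gamma_j(\partial E_{ij}),
\]
where boundaries are taken in $K$. Their elements are called branched
values, branched points and singular points respectively. If no $E_{ij}$ has
an interior point, then $S(\gamma)=B(\gamma)$. The finite branch condition
says that $C(\gamma)$ is finite.

Let $A=C(K)$ and $X=C(\mathcal G)$, where
$\mathcal G=\{(x,y)\mid x\in\gamma(y)\}$. The formulas
\[
 (a\xi b)(x,y)=a(x)\xi(x,y)b(y),\qquad
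 (\xi|\eta)_A(y)=\sum_{j=1}^N\overline{\xi(\gamma_j(y),y)}\,
 \eta(\gamma_j(y),y)
\]
make $X$ a Hilbert bimodule over $A$. Its Cuntz--Pimsner algebra is
$\O_\gamma$. The gauge action fixes $A$ and multiplies $X$ by $e^{it}$.

Let $e(x,y)=\#\{j\mid\gamma_j(y)=x\}$ and
$w_j(y)=e(\gamma_j(y),y)^{-1}\in[1/N,1]$. For a bounded Borel function $a$
and a measure $\mu$ we define
\[
 La(y)=\sum_{x\in\gamma(y)}a(x)=\sum_{j=1}^Nw_j(y)a(\gamma_j(y)),
 \qquad (F\mu)(a)=\int La\,d\mu .
\]
Define $w_u$ for words by $w_\emptyset=1$ and
$w_{uv}(y)=w_u(\gamma_v(y))w_v(y)$. Then
$L^na=\sum_{|u|=n}w_u\cdot(a\circ\gamma_u)$. The function $p_n=L^n1$ counts
the paths $(y_0,\dots,y_n)$ with $y_0=y$ and $y_{k+1}\in\gamma(y_k)$. We put
\[
 Z_\beta(y)=\sum_{n=0}^\infty e^{-n\beta}p_n(y),\qquad
 \mu_{y,\beta}=\frac1{Z_\beta(y)}\sum_{n=0}^\infty e^{-n\beta}F^n\delta_y ,
\]
the latter when $Z_\beta(y)<\infty$.

\begin{lemma}\label{lem:lsc}
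The functions $w_u$, $p_n$, and $La$ for $a\in A^+$, are lower
semicontinuous. If $a\in A$ vanishes on $S(\gamma)$, then $La$ is continuous.
\end{lemma}
\begin{proof}
We have $1/w_j=1+\sum_{i\ne j}\chi_{E_{ij}}$, and each $E_{ij}$ is closed.
This gives the first assertion. If $\gamma_j(y)\notin S(\gamma)$, then $w_j$
is constant near $y$. If $\gamma_j(y)\in S(\gamma)$, then $a\circ\gamma_j$
vanishes at $y$. In both cases $w_j\cdot(a\circ\gamma_j)$ is continuous
at $y$.
\end{proof}

The function $e$ on $\mathcal G$ is discontinuous at $(\gamma_j(y),y)$
exactly when $y\in\partial E_{ij}$ for some $i\ne j$; compare
\cite[Section 2]{MMS}. By \cite[Proposition 4.4]{IKW}, the elements of $A$
which act compactly on $X$ are therefore those vanishing on $S(\gamma)$. The
theorem of Laca and Neshveyev now takes the following form.

\begin{thm}[{\cite{LN}, \cite[Theorems 3.2 and 4.2, Lemma 3.4]{IKW}}]
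\label{thm:LN}
Restriction to $A$ is an affine bijection from the $\beta$-KMS states on
$\O_\gamma$ onto the probability measures $\mu$ on $K$ such that
\begin{itemize}
\item[(K1)] $F\mu(a)=e^\beta\mu(a)$ for all $a\in A$ vanishing on
$S(\gamma)$;
\item[(K2)] $F\mu\le e^\beta\mu$.
\end{itemize}
Such a $\mu$ is uniquely the sum of a measure $\mu'$ with
$F\mu'=e^\beta\mu'$ and a measure $\sum_ne^{-n\beta}F^n\nu$, where $\nu$ is
a measure on $S(\gamma)$. The state is said to be of finite type if
$\mu'=0$, and of infinite type if $\nu=0$. Every extreme state is of one of
these types. The extreme states of finite type are the distinct states
$\varphi^{b,\beta}$ given by $\mu_{b,\beta}$, where $b\in S(\gamma)$ and
$Z_\beta(b)<\infty$.
\end{thm}

\section{Inverse temperatures of KMS states}

\begin{lemma}\label{lem:betac}
The limit $\beta_c=\lim_n\frac1n\log\min p_n$ exists,
$0<\beta_c\le\log N$, and $\min p_n\le e^{n\beta_c}\le\max p_n$ for all $n$.
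If a probability measure $\mu$ satisfies $F\mu\le e^\beta\mu$, then
$\beta\ge\beta_c$.
\end{lemma}
\begin{proof}
Since $p_{n+m}=L^np_m$, the sequence $\min p_n$ is supermultiplicative and
$\max p_n$ is submultiplicative. This gives the limit and the two bounds. We
have $p_n\le N^n$. If two cylinders of length $\ell$ are disjoint, then
$p_\ell\ge2$, so $\beta_c>0$. Finally
$\min p_n\le F^n\mu(1)\le e^{n\beta}$.
\end{proof}

For strictly positive continuous functions $g=(g_1,\dots,g_N)$ put
$L_ga=\sum_jg_j\cdot(a\circ\gamma_j)$, and define $g_u$ in the same way as
$w_u$.

\begin{lemma}\label{lem:cont}
There are $\lambda>0$ and a probability measure $\mu$ with
$L_g^*\mu=\lambda\mu$. For every such pair,
$\log\lambda=\lim_n\frac1n\log\min L_g^n1$.
\end{lemma}
\begin{proof}
For existence, apply the Schauder--Tychonoff theorem to the map
$\mu\mapsto L_g^*\mu/\mu(L_g1)$. For $|u|=n$ we have
\[
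 |\log g_u(y)-\log g_u(y')|\le\sum_{k<n}\max_j\osc_k(\log g_j)=o(n).
\]
Hence $\min L_g^n1\le\lambda^n=\mu(L_g^n1)\le e^{o(n)}\min L_g^n1$.
\end{proof}

\begin{prop}\label{prop:critical}
There is a $\beta_c$-KMS state on $\O_\gamma$.
\end{prop}
\begin{proof}
The continuous functions $g_j^{(k)}(y)=\inf_{y'}(w_j(y')+k\,d(y,y'))$ are at
least $1/N$, and increase to $w_j$ by lower semicontinuity. Let $L_k$ be the
corresponding operators, and take $\lambda_k,\mu_k$ from
Lemma \ref{lem:cont}. Since $L_k^n1\le p_n$, we have
$1\le\lambda_k\le e^{\beta_c}$. Along a subsequence, $\lambda_k\to\lambda$
and $\mu_k\to\mu$ in the weak${}^*$ topology.

For $a\in A^+$ and $l\le k$ we have $\mu_k(L_la)\le\lambda_k\mu_k(a)$.
Letting $k\to\infty$ and then $l\to\infty$ gives $F\mu\le\lambda\mu$. Thus
$\lambda=e^{\beta_c}$ by Lemma \ref{lem:betac}, and (K2) holds. If
$a\in A^+$ vanishes on $S(\gamma)$, then $L_ka\to La$ uniformly, by
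Lemma \ref{lem:lsc} and Dini's theorem. Hence
$\mu(La)=\lim_k\mu_k(L_ka)=\lambda\mu(a)$, which gives (K1).
\end{proof}

\begin{prop}\label{prop:above}
Let $\beta>\beta_c$. Then $Z_\beta$ is finite on a dense set. If
$S(\gamma)\ne\emptyset$, there is a $\beta$-KMS state on $\O_\gamma$.
\end{prop}
\begin{proof}
The measure $\mu$ of Proposition \ref{prop:critical} satisfies
$\int Z_\beta\,d\mu\le\sum_ne^{n(\beta_c-\beta)}<\infty$. So
$Z_\beta(y)<\infty$ for some $y$. As $Z_\beta(x)\le e^\beta Z_\beta(y)$ for
$x\in\gamma(y)$, the function $Z_\beta$ is finite on the dense set $O(y)$.

Let $b\in S(\gamma)$. Choose $y_k\to b$ with $Z_\beta(y_k)<\infty$, such
that $\mu_{y_k,\beta}$ converges to a probability measure $\nu$. For
$a\in A$ we have
\[
 \mu_{y_k,\beta}(a)-e^{-\beta}\mu_{y_k,\beta}(La)=a(y_k)/Z_\beta(y_k).
\]
If $a\ge0$, the right side is nonnegative and $La$ is lower semicontinuous.
So $\nu$ satisfies (K2). If $a$ vanishes on $S(\gamma)$, then $La$ is
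continuous, and the right side tends to $0$ because $Z_\beta\ge1$. So $\nu$
satisfies (K1).
\end{proof}

\begin{thm}\label{thm:general}
Let $\gamma$ be any system of contractions as in Section 2.
\begin{enumerate}
\item If $S(\gamma)\ne\emptyset$, then $\O_\gamma$ has a $\beta$-KMS state
if and only if $\beta\ge\beta_c$.
\item If $S(\gamma)=\emptyset$, then $\O_\gamma$ has a $\beta$-KMS state if
and only if $\beta=\beta_c$.
\item The set $\mathcal I(\gamma)$ of those $\beta$ for which there is a
$\beta$-KMS state of infinite type is a Suslin subset of $[\beta_c,\log N]$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Lemma \ref{lem:betac} and the two propositions. If
$S(\gamma)=\emptyset$, the $w_j$ are continuous and (K1) reads
$F\mu=e^\beta\mu$. So (2) follows from Lemma \ref{lem:cont} and
Proposition \ref{prop:critical}.

For a state of infinite type, $e^\beta=\mu(p_1)\le N$. The pairs
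$(\beta,\mu)$ with $F\mu=e^\beta\mu$ form a Borel set, since
$\mu\mapsto\mu(La)$ is Borel and countably many $a\in A$ suffice. The set
$\mathcal I(\gamma)$ is its projection.
\end{proof}

\section{The standard phase transition}

\begin{defn}
We say that $\gamma$ has the \emph{standard phase transition} if the
following hold.
\begin{enumerate}
\item There is exactly one $\beta_c$-KMS state, and it is of infinite type.
\item For $\beta>\beta_c$ every $\beta$-KMS state is of finite type, and
$Z_\beta$ is bounded.
\end{enumerate}
\end{defn}

By Theorem \ref{thm:LN} this is a complete classification. For
$\beta>\beta_c$ the $\beta$-KMS states correspond bijectively to the
probability measures on $S(\gamma)$, and the extreme ones are the
$\varphi^{b,\beta}$ with $b\in S(\gamma)$.

We compare the paths from two points by means of
\[
 q_n(y,y')=\sum_{|u|=n}\min\{w_u(y),w_u(y')\}.
\]

\begin{thm}\label{thm:criterion}
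Suppose that for some $\lambda>0$ we have
\[
 \sup_n\lambda^{-n}\max p_n<\infty\qquad\text{and}\qquad
 \liminf_{n\to\infty}\lambda^{-n}q_n(y,y')>0\quad(y,y'\in K).
\]
Then $\beta_c=\log\lambda$, and $\gamma$ has the standard phase transition.
\end{thm}
\begin{proof}
The first hypothesis gives $\beta_c\le\log\lambda$. For $\beta>\log\lambda$
it shows that $Z_\beta$ is bounded. It also excludes $F\mu=e^\beta\mu$ with
$\mu\ne0$, since this implies $\mu(p_n)=e^{n\beta}\mu(1)$. The second
hypothesis with $y=y'$ gives $Z_{\log\lambda}=\infty$ everywhere. So
$\beta_c=\log\lambda$ by Proposition \ref{prop:above}.

Every measure $\nu$ with $F\nu\le\lambda\nu$ satisfies $F\nu=\lambda\nu$.
Indeed, for $\nu_0=\nu-\lambda^{-1}F\nu$ a telescoping sum gives
$\int Z_{\beta_c}\,d\nu_0\le\nu(1)$, so $\nu_0=0$. Thus all $\beta_c$-KMS
states are of infinite type. One exists by Proposition \ref{prop:critical}.

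Suppose that there are two, with measures $\mu_1\ne\mu_2$. Their infimum
$\nu=\mu_1\wedge\mu_2$ satisfies $F\nu\le\lambda\nu$, hence
$F\nu=\lambda\nu$. Normalizing $\mu_1-\nu$ and $\mu_2-\nu$, we obtain
mutually singular probability measures $\mu,\mu'$ with $F\mu=\lambda\mu$ and
$F\mu'=\lambda\mu'$. Define measures $\rho_n$ by
\[
 \rho_n(a)=\lambda^{-n}\iint\sum_{|u|=n}\min\{w_u(y),w_u(y')\}\,
 a(\gamma_u(y))\,d\mu(y)\,d\mu'(y').
\]
For $a\in A^+$ we have $\rho_n(a)\le\mu(a)$ and
$\rho_n(a)\le\mu'(a)+\osc_n(a)$. By Fatou's lemma $\liminf_n\rho_n(1)>0$. A
weak${}^*$ limit point of $(\rho_n)$ is therefore a nonzero measure
dominated by both $\mu$ and $\mu'$. This is a contradiction.
\end{proof}

The two cases of the next proposition are not new; compare
\cite[Theorem 6.6]{IKW} and \cite{MMS} respectively. We include them to show
that the criterion covers both. The open set condition implies the first.

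\begin{prop}\label{prop:known}
The hypotheses of Theorem \ref{thm:criterion} hold in each of the following
cases.
\begin{enumerate}
\item Every orbit contains a point $x$ with $O(x)\cap C(\gamma)=\emptyset$.
\item There is a finite partition of $K$ such that each $E_{ij}$ is a union
of pieces and each $\gamma_j$ maps each piece into a piece.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The set of such $x$ is invariant under all $\gamma_j$, and all $w_u$
equal $1$ on it. Applying the hypothesis twice, we find a word $v$ such that
$\gamma_v(y)$ and $\gamma_v(y')$ both lie in this set. Then
$q_n(y,y')\ge N^{n-2|v|}$ for $n\ge|v|$, and we take $\lambda=N$.

(2) Call two points equivalent if all $w_u$ agree at them. There are
finitely many classes, so finitely many $w_u$ separate them. Each $w_u$ is
lower semicontinuous with finitely many values, hence locally constant on a
dense open set. So some class contains a cylinder $\gamma_v(K)$. For $y_0$
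in this cylinder and $n\ge|v|$,
\[
 q_n(y,y')\ge N^{-|v|}p_{n-|v|}(y_0)\ge N^{-2|v|}p_n(y_0).
\]
There is $k$ such that each point of $O(y_0)$ is equivalent to some
$\gamma_u(y_0)$ with $|u|\le k$. Thus
$p_n\le p_{n+k}(y_0)\le N^kp_n(y_0)$ on $O(y_0)$, and hence on $K$ by lower
semicontinuity. By Lemma \ref{lem:betac}, $e^{-n\beta_c}p_n(y_0)$ is bounded
above and away from $0$. We take $\lambda=e^{\beta_c}$.
\end{proof}

For a closed set $D\subset K$, let $\Sigma_n(D)$ be the set of words $u$ of
length $n$ with $\gamma_u(K)\cap D\ne\emptyset$.

\begin{defn}
A word $v$ has an \emph{$\ell$-hole} for $D$ if
$\gamma_{vv'}(K)\cap D=\emptyset$ for some word $v'$ of length $\ell$. The
closed set $D$ is \emph{sparse} if there are $\ell\ge1$ and $\varepsilon>0$
such that, for every $n$ and every $u\in\Sigma_n(D)$, at least
$\varepsilon n$ of the prefixes of $u$ of lengths $0,\dots,n-1$ have an
$\ell$-hole.
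\end{defn}

\begin{lemma}\label{lem:decay}
Let $u\mapsto[u]$ be a strictly positive function on words with
$[\emptyset]=1$ and $\sum_j[uj]=[u]$. Suppose that
$[uv]\ge\Delta^{-1}[u][v]$ for all $u,v$ and some $\Delta\ge1$. If $D$ is
sparse, then $\sum_{u\in\Sigma_n(D)}[u]$ tends to $0$ exponentially.
\end{lemma}
\begin{proof}
Put $\kappa=\Delta^{-1}\min_{|v'|=\ell}[v']\in(0,1)$. If $v$ has an
$\ell$-hole, then the sum of $[vv']$ over the $v'$ of length $\ell$ with
$\gamma_{vv'}(K)\cap D\neq\emptyset$ is at most $(1-\kappa)[v]$. Let $t(u)$
be the number of proper prefixes of $u$ which have an $\ell$-hole and whose
length is congruent to $|u|$ modulo $\ell$. Induction on $m$, in steps of
$\ell$, gives
\[
 \sum_{u\in\Sigma_m(D)}[u](1-\kappa)^{-t(u)}\le1 .
\]
Let $n\ge\ell$ and $u\in\Sigma_n(D)$. Some residue class modulo $\ell$
contains the lengths of at least $\varepsilon n/\ell$ prefixes with an
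$\ell$-hole. So $u$ has a prefix $u'\in\Sigma_m(D)$ with $n-\ell<m\le n$ and
$t(u')\ge\varepsilon n/\ell-1$. Therefore
$\sum_{u\in\Sigma_n(D)}[u]\le\ell(1-\kappa)^{\varepsilon n/\ell-1}$.
\end{proof}

\begin{thm}\label{thm:sparse}
Suppose that each $E_{ij}$ is the union of an open and closed set $U_{ij}$
and finitely many sparse sets. Then $\gamma$ has the standard phase
transition. If all $U_{ij}$ are empty, then $\beta_c=\log N$,
$S(\gamma)=B(\gamma)$, and the $\beta_c$-KMS state is given by the
Hutchinson measure.
\end{thm}
\begin{proof}
Let $D$ be the union of all the sparse sets, and put
$g_j=(1+\sum_{i\ne j}\chi_{U_{ij}})^{-1}$. Then $g_j/N\le w_j\le g_j$, and
$w_j=g_j$ outside $D$. There is $r$ such that each $g_j$ is constant on each
cylinder of length $r$. With $\Delta=N^r$ this gives
$g_u(y)\le\Delta g_u(y')$ for all $u,y,y'$.

Take $\lambda,\mu$ from Lemma \ref{lem:cont}, and put
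$[u]=\lambda^{-|u|}\mu(g_u)$. From $L_g^*\mu=\lambda\mu$ we get
$\sum_j[uj]=[u]$. Moreover
\[
 \Delta^{-1}[u]\le\lambda^{-|u|}g_u(y)\le\Delta[u],\qquad
 \Delta^{-1}[u][v]\le[uv]\le\Delta[u][v].
\]
In particular $p_n\le\Delta\lambda^n$. By Lemma \ref{lem:decay}, the number
$\sigma=\sum_{k\ge0}\sum_{v\in\Sigma_k(D)}[v]$ is finite.

For $|u|=n$, let $s(u)$ be the number of $k<n$ such that the suffix of $u$
of length $k$ belongs to $\Sigma_k(D)$. Then $w_u\ge N^{-s(u)}g_u$ on $K$,
and $\sum_{|u|=n}[u]s(u)\le\Delta\sigma$. Jensen's inequality gives
\[
 \lambda^{-n}q_n(y,y')\ge\Delta^{-1}\sum_{|u|=n}[u]N^{-s(u)}
 \ge\Delta^{-1}N^{-\Delta\sigma}.
\]
So Theorem \ref{thm:criterion} applies.

If all $U_{ij}$ are empty, then $g_j=1$ and $\lambda=N$. The critical
measure $\nu$ satisfies $N\nu=F\nu\le\sum_j(\gamma_j)_*\nu$. Both sides have
the same mass, so equality holds and $\nu$ is the Hutchinson measure
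\cite{H}. Since $\sigma<\infty$, the set $D=C(\gamma)$ contains no cylinder.
Hence $S(\gamma)=B(\gamma)$.
\end{proof}

\begin{cor}\label{cor:finite}
If the $\gamma_j$ are injective and $C(\gamma)$ is finite, then $\gamma$ has
the standard phase transition, with $\beta_c=\log N$ and
$S(\gamma)=B(\gamma)$.
\end{cor}
\begin{proof}
Take disjoint cylinders $\gamma_{v'}(K)$ and $\gamma_{v''}(K)$ of length
$\ell$. For every $v$ the sets $\gamma_{vv'}(K)$ and $\gamma_{vv''}(K)$ are
disjoint, so one of them misses a given point. Thus every singleton is
sparse.
\end{proof}

\section{Classification of KMS states for analytic and smooth systems}

\subsection{Real analytic systems}

In this subsection $K\subset\bR^d$ carries the Euclidean metric. We call
$\gamma$ \emph{real analytic} if each $\gamma_j$ extends to a real analytic
map on a neighbourhood of $K$ whose derivative is invertible and of norm
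less than $1$ at each point of $K$. Let $\gamma$ be such a system.

A \emph{chart} is a pair $(V,\M)$, where $V\subset\bR^d$ is open, $\M$ is a
connected embedded real analytic submanifold, and
$\emptyset\ne K\cap V\subset\M\subset V$. Charts of dimension $d$ exist. We
call a chart \emph{minimal} if $\M$ has the least dimension among all charts.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item Every $x\in K$ lies in a minimal chart.
\item Let $(V,\M)$ be minimal. An analytic function on $\M$ which vanishes
on a nonempty open subset of $K\cap V$ is zero.
\item The germ $\M_x$ of $\M$ at $x\in K\cap V$ does not depend on the
minimal chart, and $\gamma_j$ maps $\M_y$ diffeomorphically onto
$\M_{\gamma_j(y)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a minimal chart $(V,\M)$ and a word $u$ with $\gamma_u(K)\subset V$.
Near $x$ the map $\gamma_u$ is an analytic diffeomorphism which sends points
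of $K$ into $\M$. Pull $\M$ back and shrink the neighbourhood.

(2) We may assume that the function $G$ is real. Choose an open set
$V'\subset V$ meeting $K$, such that $G=0$ on $K\cap V'$ and $\M\cap V'$ has
analytic coordinates. If $G\ne0$, some partial derivative of $G$ is nonzero
at some $x'\in K\cap V'$. Take one of least order, and write it as
$\partial_iG'$. Then $G'$ vanishes on $K\cap V'$ and has nonzero gradient at
$x'$. Its zero set near $x'$ gives a chart of smaller dimension, which is
impossible.

(3) Local equations of a second minimal chart vanish on $K$ near $x$. By (2)
they vanish on $\M$ near $x$. The dimensions are equal, so the germs
coincide. In the same way, local equations of $\M_{\gamma_j(y)}$ composed
with $\gamma_j$ vanish on $\M_y$. As the derivative of $\gamma_j$ is
invertible, the last assertion follows.
\end{proof}

\begin{prop}\label{prop:zero}
Let $f$ be real analytic near $K$, and let $E=\{x\in K\mid f(x)=0\}$. Then
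the interior $U$ of $E$ in $K$ is closed, and $D=E\setminus U$ is sparse.
\end{prop}
\begin{proof}
Let $(V,\M)$ be a minimal chart in the domain of $f$. If $V$ meets $U$, then
$K\cap V\subset U$ by Lemma \ref{lem:chart}(2). So $U$ is closed.

\emph{Step 1: jets.} For $x\in K\setminus U$ the germ of $f$ on $\M_x$ is
nonzero. By compactness there is $m$ such that its $m$-jet $j_xf$ is nonzero
for all $x\in K\setminus U$. The spaces $J_x$ of $m$-jets at $x$ of complex
functions on $\M_x$ form a vector bundle over $K$, on which we fix a
continuous norm. Then $|j_xf|\ge\delta>0$ on $K\setminus U$. Composition
with $\gamma_j$ is an isomorphism $J_{\gamma_j(y)}\to J_y$ which depends
continuously on $y$. Hence there is $\theta>0$ such that
\begin{equation}\label{eq:jet}
 |j_y(f\circ\gamma_u)|\ge\delta\theta^{|u|}\qquad
 \text{whenever }\gamma_u(y)\in D .
\end{equation}

\emph{Step 2: holomorphic norms.} Let $\Omega_s$ be the open
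$s$-neighbourhood of $K$ in $\bC^d$. Choose $r>0$ and $c\in(0,1)$ such that
$f$ and the $\gamma_j$ have bounded holomorphic extensions to $\Omega_r$,
and the derivatives of the $\gamma_j$ have norm at most $c$ there. Then
$\gamma_j(\Omega_r)\subset\Omega_{cr}$. Let $H_s$ be the Banach space of
restrictions to $K$ of bounded holomorphic functions on $\Omega_s$, with the
quotient norm $\|\cdot\|_s$. For $G\in H_r$ we have
\begin{equation}\label{eq:norms}
 \|G\circ\gamma_j\|_r\le\|G\|_{cr}\le\|G\|_r,\qquad
 |j_yG|\le C\|G\|_r .
\end{equation}
Here $j_yG$ is independent of the extension of $G$ by
Lemma \ref{lem:chart}(2). The constant $C$ comes from Cauchy's estimates and
does not depend on $y\in K$.

Let $n\ge1$ and $u\in\Sigma_n(D)$, and put
$f_k=f\circ\gamma_{u_1\cdots u_k}$. By \eqref{eq:jet} and \eqref{eq:norms},
all $f_k$ are nonzero in $H_r$, and
\[
 \prod_{k=0}^{n-1}\frac{\|f_k\|_{cr}}{\|f_k\|_r}
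 \ge\frac{\|f_n\|_r}{\|f\|_r}
 \ge\frac{\delta\theta^n}{C\|f\|_r}\ge\eta^{n/2},
\]
where $\eta\in(0,1)$ is independent of $n$ and $u$. Each factor is at most
$1$. So for at least $n/2$ values of $k$, the function $f_k/\|f_k\|_r$
belongs to
\[
 \mathcal K=\{G\in H_r\mid\|G\|_r=1,\ \|G\|_{cr}\ge\eta\}.
\]

\emph{Step 3: holes.} By Montel's theorem the closure of $\mathcal K$ in
$H_{cr}$ is compact, and it does not contain $0$. The inclusion
$H_{cr}\to C(K)$ is continuous and injective. Hence $\mathcal K$ is
equicontinuous on $K$, and $\inf_{G\in\mathcal K}\max_K|G|>0$. So there is
$\ell$ such that each $G\in\mathcal K$ has no zero on some cylinder of
length $\ell$. If $f_k/\|f_k\|_r\in\mathcal K$, this says that
$u_1\cdots u_k$ has an $\ell$-hole for $D$. Thus $D$ is sparse, with
$\varepsilon=1/2$.
\end{proof}

\begin{thm}\label{thm:analytic}
Let $\gamma$ be a real analytic system. The KMS states on $\O_\gamma$ are as
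follows.
\begin{enumerate}
\item For $\beta<\beta_c$ there is none.
\item For $\beta=\beta_c$ there is exactly one, and it is of infinite type.
\item For $\beta>\beta_c$ all are of finite type, and the extreme ones are
the states $\varphi^{b,\beta}$, $b\in S(\gamma)$.
\end{enumerate}
Suppose moreover that the $\gamma_j$ are pairwise distinct on $K$, and that
either $K$ is connected or the $\gamma_j$ are affine. Then $\beta_c=\log N$,
$S(\gamma)=B(\gamma)$, and the state in (2) is given by the Hutchinson
measure.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:zero} to $f=|\gamma_i-\gamma_j|^2$, and then
Theorem \ref{thm:sparse}. For the last assertion we show that the interior
$U_{ij}$ of $E_{ij}$ is empty. If $K$ is connected, this holds because
$U_{ij}$ is open, closed and different from $K$. If the maps are affine,
each $\gamma_u$ maps the affine hull of $K$ onto itself. So $\gamma_i$ and
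$\gamma_j$ would agree on $K$ if they agreed on a cylinder.
\end{proof}

\begin{exam}
On $\bR^2$ let
\begin{gather*}
 \gamma_{1}(x)=\tfrac13(x_1+x_2,x_2),\qquad
 \gamma_{2}(x)=\tfrac13(x_1-x_2,x_2),\\
 \gamma_{3}(x)=\tfrac13(x_1,x_2+x_1),\qquad
 \gamma_{4}(x)=\tfrac13(x_1,x_2-x_1),\qquad
 \gamma_5(x)=\tfrac13x+(1,0).
\end{gather*}
The self-similar set $K$ contains $0$ and spans the plane. By
Theorem \ref{thm:analytic} we have the standard phase transition at
$\log5$.

The points of $K$ on the coordinate axes are branched values. The Euclidean
algorithm moves any rational point onto an axis by means of
$\gamma_1,\dots,\gamma_4$. Since $O(0)$ consists of rational points, the
escape condition fails.

Moreover, each $y\in O(0)$ has a least $n$ with $p_n(y)<5^n$. For fixed $n$
the set $\{p_n=5^n\}$ is open and has full Hutchinson measure, so it meets
$O(0)$. The least $n$ is therefore unbounded on $O(0)$. Hence no finite
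partition of $K$ has all $p_n$ constant on its pieces, as a finite Markov
partition would.
\end{exam}

\subsection{Smooth dynamics on the unit interval}

Let $K=[0,1]$. For integers $j,m\ge0$ put
\[
 I(j,m)=\bigl(2^{-j-1}(1+2^{-m-1}),\ 2^{-j-1}(1+2^{-m})\bigr).
\]
These intervals are disjoint, and the complement $\E$ of their union
consists of dyadic rationals.

Let $M\ge2$ be an integer. Let $W_m(j)$ be numbers such that $W_m(0)=1$ and
$a(j,m)=W_m(j+1)/W_m(j)\in\{1,M\}$. Choose a $C^\infty$ function $h\ge0$
with $|h'|\le1/(2M)$ such that $\{h>0\}$ is the union of the $I(j,m)$ with
$a(j,m)=M$. We consider the $M+1$ maps
\begin{equation}\label{eq:system}
 \gamma_0(y)=\frac{1+y}2,\qquad
 \gamma_i(y)=\frac{y+i\,h(y)}2\quad(i=1,\dots,M).
\end{equation}
Their derivatives lie in $[1/4,3/4]$, and their images cover $[0,1]$. As $h$
vanishes on $\E$, we have $\gamma_i(I(j,m))=I(j+1,m)$ for $i\ge1$. Also
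$\gamma_0(I(j,m))\subset I(0,j)$. For $y\in I(j,m)$ the set $\gamma(y)$
consists of one point of $I(0,j)$ and $a(j,m)$ points of $I(j+1,m)$.

For $\lambda>1$ define a matrix $Q=Q_\lambda$ by
\[
 Q(m,j)=W_m(j)\lambda^{-j-1}\qquad(m,j\ge0).
\]

\begin{lemma}\label{lem:vector}
The formula $x_m=\mu(I(0,m))$ gives a linear bijection from the cone of
measures with $F\mu=\lambda\mu$ onto the cone of nonnegative row vectors
$x\in\ell^1$ with $xQ=x$.
\end{lemma}
\begin{proof}
If $z\in\E$ and $z\in\gamma(y)$, then $y\in\E$, and $y$ is $2z$ or $2z-1$.
So every backward path from a point of $\E$ reaches $0$ or $1$ and stays
there.

Let $F\mu=\lambda\mu$. Then
$\lambda\mu(\{z\})=\sum_{y:\,z\in\gamma(y)}\mu(\{y\})$. This gives
$\mu(\{0,1\})=0$, and then $\mu(\E)=0$ by induction on the denominator. The
numbers $\xi(j,m)=\mu(I(j,m))$ satisfy
\begin{equation}\label{eq:xi}
 \lambda\xi(j+1,m)=a(j,m)\xi(j,m),\qquad
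 \lambda\xi(0,j)=\sum_m\xi(j,m).
\end{equation}
These equations are equivalent to $\xi(j,m)=\lambda x_mQ(m,j)$ together with
$xQ=x$, and then $\sum\xi=\lambda\sum x$.

Every $w_u$ is constant on every $I(j,m)$. Suppose that $\mu$ and $\mu'$
give the same $\xi$. For $G\in A$, the formula
$\mu(G)=\lambda^{-n}\mu(L^nG)$ and its analogue for $\mu'$ give
$|\mu(G)-\mu'(G)|\le\osc_n(G)\mu(1)$. Hence $\mu=\mu'$.

Conversely, let $\xi$ be a nonnegative summable solution of \eqref{eq:xi}.
Form a graph with vertices $(j,m)$. It has an edge from $(j,m)$ to $(0,j)$
labelled $\gamma_0$, and edges from $(j,m)$ to $(j+1,m)$ labelled
$\gamma_1,\dots,\gamma_{a(j,m)}$. Consider the sequences
$\omega=(\omega_1,\omega_2,\dots)$ of edges in which $\omega_{k+1}$ ends
where $\omega_k$ starts. By \eqref{eq:xi} and Kolmogorov's theorem they
carry a measure $\mathbf P$ which gives each initial segment
$(\omega_1,\dots,\omega_n)$ the mass $\lambda^{-n}\xi(v)$, where $v$ is the
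start of $\omega_n$. Put
\[
 \pi(\omega)=\lim_{n\to\infty}
 \gamma_{\omega_1}\circ\cdots\circ\gamma_{\omega_n}(0).
\]
This point lies in the closure of $I(v')$, where $v'$ is the end of
$\omega_1$.

If $\pi(\omega)\in\E$, then $\pi(\omega_k,\omega_{k+1},\dots)\in\{0,1\}$ for
all large $k$. Only the closure of $I(0,0)$ meets $\{0,1\}$, so $\omega_k$
is eventually the loop at $(0,0)$. There are countably many such $\omega$,
and each has mass $0$. Thus $\pi(\omega)\in I(v')$ almost everywhere, and
$\mu=\pi_*\mathbf P$ satisfies $\mu(I(v))=\xi(v)$ for every vertex $v$. For
$y\in I(v)$ the edges starting at $v$ correspond bijectively to the points
of $\gamma(y)$. Splitting off the first edge of $\omega$ therefore gives
$\lambda\mu=F\mu$.
\end{proof}

We now choose $W$. Let $T$ be a closed subset of $\bN^\bN$, possibly empty.
Let $b\ge3$ be an integer, and let $f:T\to[3,b]$ be continuous. Put
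$M=(b+1)^2$. A \emph{node} is a finite initial segment $s$ of an element of
$T$, and $T_s$ is the set of elements of $T$ which begin with $s$. For a
nonempty node $s$, let $s^-$ be $s$ without its last entry, and put
\[
 \rho_s^+=\sup_{T_s}f+\frac1{|s|},\qquad \rho_s^-=\inf_{T_s}f .
\]
Both numbers lie in $[3,\sqrt M]$.

Let $n_0$ be a large integer. Finitely many lower bounds on it, depending
only on $b$, appear below. We call the numbers $n_k=n_0^{3^k}$, $k\ge0$,
\emph{codes}. Assign distinct codes $n(s)$ to the nodes in such a way that
$n(s^-)<n(s)$. If $m=n(s)$ with $s$ nonempty, we write $m^-=n(s^-)$; thus
$m^-\le m^{1/3}$.

To each $m\ge0$ we attach at most three pairs $(J,\rho)$, called its
\emph{peaks}.
\begin{itemize}
\item A number which is not a code has no peak.
\item Every code $m$ has the peak $(m^2,3)$.
\item A code $m=n(s)$ with $s$ nonempty also has the peaks $(m^-,\rho_s^+)$
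and $((m^-)^2,\rho_s^-)$.
\end{itemize}
Let $W_m(j)$ be the maximum of $1$ and the numbers
\begin{equation}\label{eq:peak}
 M^{\lfloor J\log_M\rho\rfloor-\max\{J-j,0\}},\qquad
 (J,\rho)\text{ a peak of }m .
\end{equation}
The number \eqref{eq:peak} is at most $1$ for $j\le J/2$. It is at least
$\rho^J/M$ for $j=J$, and it is always at most $\rho^JM^{-\max\{J-j,0\}}$.
We have $W_m(0)=1$ and $a(j,m)\in\{1,M\}$, as required. Summing geometric
series, we get for $3\le\lambda\le M/2$
\begin{equation}\label{eq:row}
 \sum_jQ(m,j)\le\frac12+\sum_{(J,\rho)\text{ a peak of }m}(\rho/\lambda)^J .
\end{equation}

Write $Q=P+R$ as follows. Put $P(m,j)=Q(m,j)$ if $m$ is a code and either
$j=m^-$ or $j$ is not a code. Put $P(m,j)=0$ otherwise. Let
$\Pi=\sum_{k\ge0}P^k$.

\begin{lemma}\label{lem:reduce}
Let $\lambda\ge3$. The row sums of $R\Pi$ are at most $3/4$. The map
$x\mapsto x-xR\Pi$ is a linear bijection from
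$\{x\in\ell^1_+\mid xQ=x\}$ onto $\{z\in\ell^1_+\mid zP=z\}$.
\end{lemma}
\begin{proof}
All entries decrease with $\lambda$, so for the first assertion we may take
$\lambda=3$. For a code $m$, \eqref{eq:row} gives
\[
 \sum_jQ(m,j)\le\tfrac32+2M^{m^{2/3}/2}\le M^{m^{2/3}}.
\]
Let $\sigma(m)$ be the sum of the $m$th row of $\Pi$. It equals $1$ if $m$
is not a code. For a code we have
$\sigma(m)\le1+M^{m^{2/3}}\sigma(m^-)$, where $\sigma(m^-)$ means $1$ if
$m^-$ is not defined. As $n_0$ is large, induction gives
$\sigma(m)\le M^{2m^{2/3}}$.

If $j$ is not a code, then $R(m,j)\le3^{-j-1}$. Let $j$ be a code other than
$m^-$. Each peak $(J,\rho)$ of $m$ has $J\le j^{2/3}$ or $J\ge j^2$. So
$W_m(j)\le M^{j^{2/3}}$. Since $n_0$ is large,
\[
 \sum_jR(m,j)\sigma(j)\le\frac12+\sum_{j\ge n_0}M^{3j^{2/3}}3^{-j-1}
 \le\frac34 .
\]
In particular $1-R\Pi$ is invertible on $\ell^1$.

Let $x\in\ell^1_+$ and $xQ=x$. Then $x=xP^k+xR\sum_{i<k}P^i$ for all $k$. So
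$xP^k$ decreases to $z=x-xR\Pi\ge0$, and $zP=z$ by dominated convergence.
Conversely, let $z\in\ell^1_+$ and $zP=z$. Then
$x=z\sum_{k\ge0}(R\Pi)^k$ belongs to $\ell^1_+$ and satisfies $x=z+xR\Pi$.
Hence $xQ=zP+xR\Pi P+xR=z+xR\Pi=x$.
\end{proof}

\begin{lemma}\label{lem:tree}
For $\lambda\ge3$ the cone $\{z\in\ell^1_+\mid zP=z\}$ is linearly
isomorphic to the cone of measures on $f^{-1}(\lambda)$.
\end{lemma}
\begin{proof}
Put $G_\emptyset=1$ and $G_s=G_{s^-}Q(n(s),n(s^-))$. The equation $zP=z$
says three things. First, $z$ vanishes at the codes not assigned to nodes.
Second, $z_j=\sum_sz_{n(s)}Q(n(s),j)$ when $j$ is not a code. Third,
\[
 z_{n(s)}G_s=\sum_{s':\,(s')^-=s}z_{n(s')}G_{s'}\qquad
 \text{for every node }s .
\]
Since $T$ is closed, the last equations say that $z_{n(s)}G_s=\nu(T_s)$ for
a unique measure $\nu$ on $T$.

Let $r(m)$ be the sum of $Q(m,j)$ over the $j$ which are not codes. Let
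$t|k$ denote the initial segment of $t\in T$ of length $k$. Then
\[
 \|z\|_1=\int_TH\,d\nu,\qquad
 H(t)=\sum_{k=0}^\infty\frac{1+r(n(t|k))}{G_{t|k}} .
\]
It remains to show that $H$ is bounded on $f^{-1}(\lambda)$ and infinite
elsewhere.

Fix $t$, and write $m_k=n(t|k)$, $\rho_k^\pm=\rho^\pm_{t|k}$ and
$\kappa_k=Q(m_k,m_{k-1})$. Thus $G_{t|k}=\kappa_1\cdots\kappa_k$. By
continuity of $f$ we have $\rho_k^\pm\to f(t)$. Only the peak
$(m_{k-1},\rho_k^+)$ contributes to $W_{m_k}(m_{k-1})$, so
\[
 \frac{(\rho_k^+/\lambda)^{m_{k-1}}}{M\lambda}\le\kappa_k
 \le(\rho_k^+/\lambda)^{m_{k-1}} .
\]

If $\lambda>f(t)$, then $\kappa_k\le1$ for large $k$. So $G_{t|k}$ is
bounded, and $H(t)=\infty$.

Suppose that $\lambda<f(t)$. Since $m_{k-1}^2$ is not a code,
\[
 r(m_k)\ge\frac{(\rho_k^-/\lambda)^{m_{k-1}^2}}{M\lambda},\qquad
 \text{while}\qquad G_{t|k}\le M^{m_0+\cdots+m_{k-1}}\le M^{2m_{k-1}} .
\]
So the terms of $H(t)$ tend to infinity.

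Suppose that $\lambda=f(t)$. Then $\rho_k^+/\lambda\ge1+1/(kb)$ and
$m_{k-1}\ge n_{k-1}\ge kn_0$. As $n_0$ is large,
$\kappa_k\ge(1+1/b)^{n_0}/(Mb)\ge2$ for all $k\ge1$. Also
$\rho_k^-\le\lambda\le M/2$. So \eqref{eq:row} gives $r(m_0)\le3/2$, and
$r(m_k)\le5/2+Mb\,\kappa_k$ for $k\ge1$. Hence $H(t)\le7+2Mb$.
\end{proof}

\begin{lemma}\label{lem:log3}
The system \eqref{eq:system} with this choice of $W$ has $\beta_c=\log3$.
\end{lemma}
\begin{proof}
The map $\gamma_0^3\gamma_1$ sends $[0,1]$ into $I(0,0)$, and
$\gamma_0\gamma_1^m$ sends $I(0,0)$ into $I(0,m)$. For a code $m$ it follows
that
\[
 \min p_{m^2+m+5}\ge W_m(m^2)\ge3^{m^2}/M .
\]
Thus $\beta_c\ge\log3$.

Let $y\in I(0,0)$ and $\lambda=3$. Append one step $\gamma_0$ to each path
from $y$, and cut the path after each step $\gamma_0$. This gives
$Z_{\log3}(y)=3\sum_{k\ge1}\sum_jQ^k(0,j)$. We have
$\sum_{k\ge0}Q^k=\Pi\sum_{k\ge0}(R\Pi)^k$, and $0$ is not a code. So
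$Z_{\log3}(y)\le12$ by Lemma \ref{lem:reduce}. Thus $\beta_c\le\log3$.
\end{proof}

\begin{thm}\label{thm:universal}
Let $Y$ be a Borel subset of a Polish space, and let
$\Phi:Y\to[\log3,\infty)$ be a bounded Borel function. There is a system
$\gamma$ of $C^\infty$ maps of $[0,1]$, with derivatives in $[1/4,3/4]$ and
self-similar set $[0,1]$, such that $\beta_c=\log3$ and, for every $\beta$,
the extreme $\beta$-KMS states of infinite type on $\O_\gamma$ are in
bijection with $\Phi^{-1}(\beta)$.

In particular, a subset of $[\log3,\infty)$ equals $\mathcal I(\gamma)$ for
some system $\gamma$ if and only if it is a bounded Suslin set.
\end{thm}
\begin{proof}
The graph of $\Phi$ is Borel. By the Lusin--Souslin theorem
\cite[Theorem 13.7]{Ke} it is the image of a closed set $T\subset\bN^\bN$
under a continuous injection. Let $f$ be the exponential of the second
coordinate of this injection, and let $\gamma$ be the system constructed
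above from $T$ and $f$.

By Lemmas \ref{lem:log3} and \ref{lem:betac} there is no KMS state for
$\beta<\log3$. Let $\beta\ge\log3$. By Lemmas \ref{lem:vector},
\ref{lem:reduce} and \ref{lem:tree}, the cone of measures with
$F\mu=e^\beta\mu$ is linearly isomorphic to the cone of measures on
$f^{-1}(e^\beta)$. Its extreme rays therefore correspond to the points of
$f^{-1}(e^\beta)$, and so to those of $\Phi^{-1}(\beta)$.

Every Suslin set is the image of a Polish space under a continuous map.
Together with Theorem \ref{thm:general}(3), this gives the last assertion.
\end{proof}

\begin{rem}
For $Y=\emptyset$ there is no nonzero measure with $F\mu=\lambda\mu$, for
any $\lambda$. For $Y=[0,1]$ and $\Phi=\log3$ there is a continuum of
extreme states of infinite type at $\beta_c$. In all these examples
$S(\gamma)$ is countable. The intervals $I(j,m)$ and the points of $\E$ form
a countable partition with the properties in
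Proposition \ref{prop:known}(2). So finite Markov partitions cannot be
replaced by countable ones there, and real analytic maps cannot be replaced
by $C^\infty$ maps in Theorem \ref{thm:analytic}.
\end{rem}

\begin{rem}
Two questions are not settled here. We have not determined which sets
$\mathcal I(\gamma)$ containing points below $\log3$ occur. We also do not
know whether every system of injective contractions of $[0,1]$ with
$S(\gamma)$ finite has the standard phase transition, when the sets $E_{ij}$
are allowed to contain intervals.
\end{rem}

\end{document}
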